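\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,algorithm,algpseudocode,xspace,etoolbox}
\usepackage[margin=1in]{geometry}
\AtEndEnvironment{proof}{\qed}
\newcommand{\agw}{\alpha_{GW}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\MC}{\textsc{Maximum Cut}\xspace}

\begin{document}
\title{Approximating Maximum Cut on Cocomparability Graphs, Split Graphs, and Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an efficient polynomial-time approximation scheme for \MC on cocomparability graphs, extending the recent schemes for interval graphs. We also give a $0.9$-approximation on split graphs, where the best previous ratio was $\agw+10^{-16}$ and $\agw\approx0.878$ is the Goemans-Williamson constant. Neither result extends to chordal graphs: subject to the Unique Games Conjecture, we show that $\agw$ is the optimal ratio on that class. Finally, subject to the Small Set Expansion Hypothesis, we show that a $0.926$-approximation on split graphs is hard.
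\end{abstract}

\section{Introduction}

In \MC, the goal is to divide the vertices of a graph into two sides so that as many edges as possible go between the sides. We consider this problem on three classes of unweighted perfect graphs.

A graph is a \emph{cocomparability graph} if its edges are the incomparable pairs of a partial order on its vertices. Interval, permutation, trapezoid and cobipartite graphs all have this form. A graph is \emph{chordal} if its only induced cycles are triangles. The interval graphs are exactly the graphs that belong to both classes \cite{GH64}. A graph is \emph{split} if its vertices can be divided into a clique $K$ and an independent set $I$. Every split graph is chordal.

On general graphs, Goemans and Williamson \cite{GW95} achieve the ratio $\agw\approx0.878$, which is optimal under the Unique Games Conjecture \cite{KKMO07,MOO10}. Ahn, DeHaan, Kim and Lee \cite{ADKL25} obtained $\agw+10^{-34}$ on interval graphs and $\agw+10^{-16}$ on split graphs by exploiting edge-disjoint triangles (see also \cite{GLP25}). Interval graphs have since been settled. DeHaan and Lee \cite{DL26} gave a PTAS, and Ahmadzadeh and Alimi \cite{AA26} independently gave an efficient PTAS (EPTAS), that is, one running in time $f(\eps)n^{O(1)}$. To our knowledge, the ratio for split graphs has not been improved, and no ratio above $\agw$ was known for cocomparability graphs, or even for permutation graphs. We prove the following.

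\begin{theorem}\label{thm:cocomp}
For every $\eps>0$, \MC on cocomparability graphs has a deterministic $(1-\eps)$-approximation algorithm with running time $f(\eps)n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:split}
\MC on split graphs has a randomized polynomial-time algorithm with expected approximation ratio at least $0.9$.
\end{theorem}

The gain in Theorem~\ref{thm:cocomp} is the larger class; on interval graphs, the function $f$ of \cite{AA26} is much smaller than ours. Since \MC is NP-hard on cobipartite graphs \cite{BJ00}, $f$ cannot be a polynomial unless $\mathrm{P}=\mathrm{NP}$.

We turn to hardness. Ahn et al.\ showed that their method fails on chordal graphs and left open whether $\agw$ can be beaten there. Ahmadzadeh and Alimi proved that beating $84/85$ is NP-hard, and they also list the optimal ratio as open. We determine it.

\begin{theorem}\label{thm:chordal}
Subject to the Unique Games Conjecture, for every $\eps>0$ it is NP-hard to approximate \MC on chordal graphs within $\agw+\eps$.
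\end{theorem}

A proof of the conjecture was recently announced \cite{Ope26}. We do not use it, but its stated result makes Theorem~\ref{thm:chordal} unconditional. For split graphs, Ahn et al.\ derived hardness of a ratio $1-c$, for an unspecified $c>0$, from the Small Set Expansion Hypothesis \cite{RS10}. Under the same assumption we get an explicit constant. It does not match Theorem~\ref{thm:split}, and we leave the remaining gap open.

\begin{theorem}\label{thm:splithard}
Subject to the Small Set Expansion Hypothesis, it is NP-hard under randomized reductions to approximate \MC on split graphs within $0.926$.
\end{theorem}

\begin{table}
\centering\def\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
& \multicolumn{2}{c|}{algorithm} & \multicolumn{2}{c|}{hardness}\\
& previous & this paper & previous & this paper\\\hline
Interval & EPTAS \cite{AA26} & & NP-complete \cite{ABMR23} & \\\hline
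Cocomparability & $\agw$ \cite{GW95} & \textbf{EPTAS} & NP-complete \cite{BJ00} & \\\hline
Split & $\agw+10^{-16}$ \cite{ADKL25} & $\mathbf{0.9}$ & $(1-c)^\star$ \cite{ADKL25} & $\mathbf{0.926}^\star$\\\hline
Chordal & $\agw$ \cite{GW95} & & $84/85+\eps$ \cite{AA26} & $\boldsymbol{(\agw+\eps)}^\dagger$\\\hline
\end{tabular}
\caption{Approximability of \MC. A dagger indicates the Unique Games Conjecture, and a star the Small Set Expansion Hypothesis with randomized reductions.}
\end{table}

\subsection{Our Techniques}

\subsubsection{Decomposing Cocomparability Graphs.}
Both \cite{AA26} and \cite{DL26} show that an interval graph has bounded clique-width after a small fraction of its edges is deleted. This is false for cocomparability graphs, which include two cliques joined by a random bipartite graph. We borrow from those papers a shifted hierarchy of windows in which higher levels act on a window through a single count; multi-level shifting goes back to \cite{EJS05}. Our levels are defined by degree. Transitivity forces the edges between different levels to be simple. The edges within a level can be complicated, but a window is not much larger than the degrees in it, so the weak regularity lemma handles them.

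\subsubsection{Four Cuts in a Split Graph.}
The clique contributes an amount that depends only on how evenly it is divided. If this amount is large, we use a \textsc{Max Bisection} algorithm \cite{ABG16}, which loses essentially nothing on the clique. If it is small, we use hyperplane rounding, which loses at most $0.1053$ per edge between $K$ and $I$. That is affordable unless the cut $(K,I)$ is already good enough. The difficulty is that a hyperplane may unbalance the clique. After conditioning as in \cite{BRS11,RT12}, we show that this happens only when the biases of the clique vertices are spread out. In that case, cutting at a random bias threshold succeeds.

\subsubsection{Hardness on Chordal Graphs.}
We show that unweighted chordal graphs can simulate \emph{any} weighted gadget with independent terminals, at negligible loss. Each nonterminal becomes many small cliques, on a scale of its own. We apply this to a two-cube version of the test of \cite{KKMO07}. Ghoshal et al.\ \cite{GHLMM26} analyzed this test when the functions on both cubes have small influences. In our setting the function on the nonterminal cube is arbitrary, and we prove that the soundness is unchanged.

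\subsubsection{Hardness on Split Graphs.}
As in \cite{ADKL25}, the clique acts as a balance constraint. We reduce directly from small set expansion, using randomly permuted tuples of vertices as in \cite{RS10,RST12}. Our intended cut asks whether a tuple misses the non-expanding set. For soundness, we show that expansion supplies the third-moment bound needed by the inductive method of De, Mossel and Neeman \cite{DMN16}.

\subsection{Preliminaries}

\subsubsection{Graphs.}
Instances of \MC are simple and unweighted. For $G=(V,E)$, let $n=|V|$ and let $d_v$ be the degree of $v$. We write $\delta(S)$ for the set of edges leaving $S$, and $\mc(G)=\max_S|\delta(S)|\ge|E|/2$. Gluing two chordal graphs along a clique gives a chordal graph, and a partial order defining a given cocomparability graph can be found in polynomial time \cite{Gol80}. As is customary, we treat semidefinite programs as solved exactly.

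\subsubsection{Gaussians.}
Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Let $X,Y$ be standard normals with correlation $\rho=\cos\theta$, where $0<\theta<\pi/2$. For $p=\Phi(s)$ and $q=\Phi(t)$, put
\[
\Gamma_\theta(p,q)=\prob[X\le s,\ Y\le t],\qquad N_\theta(p,q)=p+q-2\Gamma_\theta(p,q).
\]
We use the standard identities $\partial_p\Gamma_\theta=\Phi((t-\rho s)/\sin\theta)$ and that $\partial_\rho\Gamma_\theta$ is the joint density at $(s,t)$. In particular, $\Gamma_\theta$ is $1$-Lipschitz in each argument and $\Gamma_\theta(p,q)\ge pq$.

\begin{lemma}\label{lem:gauss}
For all $p\in[0,1]$, we have $N_\theta(p,p)\ge\frac{4\theta}{\pi}p(1-p)$. If $\theta\le\pi/4$, then $N_\theta(p,q)\ge\frac{4\theta}{\pi}p(1-p)$ for all $q\in[0,1]$.
\end{lemma}
\begin{proof}
The derivative $\partial_\theta N_\theta(p,p)=\frac1\pi e^{-s^2/(1+\cos\theta)}$ is nonincreasing in $\theta$. So $N_\theta(p,p)$ is concave in $\theta$, with limits $0$ at $\theta=0$ and $2p(1-p)$ at $\theta=\pi/2$. This gives the first claim, with equality at $p=1/2$.

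For the second claim, assume by symmetry that $p\ge1/2$, and let $e(p)=\min_qN_\theta(p,q)-\frac{4\theta}\pi p(1-p)$. Since $\partial_qN_\theta=1-2\Phi((s-\rho t)/\sin\theta)$, the minimum is at $t=s/\rho$. Hence $e(1/2)=e(1)=0$ and
\[
e'(p)=1-2\Phi(s\tan\theta)-\tfrac{4\theta}\pi(1-2p),\qquad
e''(p)=\tfrac{8\theta}\pi-2\tan\theta\cdot \exp\big(s^2(1-\tan^2\theta)/2\big).
\]
As $\tan\theta\le1$, the function $e'$ is concave on $[1/2,1)$, and $e'(1/2)=0$. Thus $e'$ can change sign only from positive to negative, and $e$ is minimized at an endpoint.
\end{proof}

\section{An Approximation Scheme for Cocomparability Graphs}

We deduce Theorem~\ref{thm:cocomp} from the following structural result. Throughout this section, degrees are taken in $G$.

\begin{theorem}\label{thm:structure}
Let $G=(V,E)$ be a cocomparability graph without isolated vertices, and let $q\ge2$ be an integer. In time $f(q)n^{O(1)}$ one can find a subgraph $H$ missing at most $12|E|/q$ edges, a rooted forest, and a partition of $V(H)$ into possibly empty blocks $B_X$ indexed by the nodes of the forest, with the following properties. Here $U_X$ is the union of the blocks in the subtree of $X$.
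\begin{enumerate}
\item Every node has at most $q^{2q}$ children.
\item Every edge of $H$ lies inside a block or joins some $B_X$ to $U_Y$ for a child $Y$ of $X$. For each such $X$ and $Y$, every $w\in B_X$ is adjacent in $H$ to all of $U_Y$ or to none of it.
\item Each node $X$ has a number $h_X$ with $|B_X|\le qh_X$ and $q^{2-2q}h_X\le d_v\le h_X$ for all $v\in B_X$.
\end{enumerate}
\end{theorem}

\subsection{Building the Hierarchy}

Let $\prec$ be a partial order defining $G$. Name the vertices $1,\dots,n$ so that $u\prec v$ implies $u<v$.

\begin{lemma}\label{lem:short}
Every edge $uv$ has $|u-v|<d_u+d_v$.
\end{lemma}
\begin{proof}
Say $u<v$. Each $x$ with $u<x<v$ is adjacent to $u$ or to $v$, since otherwise $u\prec x\prec v$. Hence $v-u-1\le d_u+d_v-2$.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $U$ be a set of vertices of degree less than $h$, and let $w\notin U$. Partition the integers into intervals of length at least $2h$. At most four of them contain both a neighbor and a non-neighbor of $w$ from $U$.
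\end{lemma}
\begin{proof}
Let $Y$ contain a neighbor $x\in U$ and a non-neighbor $y\in U$, and suppose that $y\prec w$. Let $y^*$ be the largest vertex of $U$ with $y^*\prec w$. If $x\le y^*-2h$, then Lemma~\ref{lem:short} gives $x\prec y^*\prec w$, a contradiction. So $x>y^*-2h$ and $y\le y^*$, and therefore $Y$ meets $(y^*-2h,y^*]$. At most two intervals do so. The case $w\prec y$ is symmetric.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:structure}]
Put $Q=q^2$. For $a\in\{0,\dots,q-1\}$, let $h_j=Q^{a+jq}$, and define \emph{level} $j\ge0$ as
\[
V_j=\{v: Qh_{j-1}\le d_v<h_j\}.
\]
A vertex is in no level exactly when $\lfloor\log_Qd_v\rfloor\equiv a\pmod q$. Choose $a$ so that these vertices have total degree at most $2|E|/q$, and delete them. The other vertices keep their names.

Let $j^*\ge0$ be least with $h_{j^*}\ge n$, so that $h_{j^*}\le Q^qn$. Given a shift $s\in\{0,\dots,qh_{j^*}-1\}$ and $0\le j\le j^*$, a \emph{$j$-window} is an integer interval $[s+iqh_j,\,s+(i+1)qh_j)$, $i\in\mathbb Z$, that meets $\{1,\dots,n\}$. Its children are the at most $Q^q$ windows of level $j-1$ inside it. For a $j$-window $X$, put $B_X=X\cap V_j$ and $h_X=h_j$. Properties 1 and 3 follow.

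Consider an edge $uv$ whose higher endpoint has level $j$. By Lemma~\ref{lem:short}, $|u-v|<2h_j$, so a random shift puts $u$ and $v$ in different $j$-windows with probability at most $2/q$. Choose a shift that separates at most $2|E|/q$ edges in this way, and delete those edges. This gives the first part of Property 2.

Finally, take a $j$-window $X$ with $j\ge1$ and a vertex $w\in B_X$. For each child $Y$ such that $w$ has both a neighbor and a non-neighbor in $U_Y$, delete the edges from $w$ to $U_Y$. Apply Lemma~\ref{lem:mixed} with $U=\bigcup_{i<j}V_i$ and $h=h_{j-1}$. It shows that we delete at most $4qh_{j-1}\le4d_w/q$ edges for $w$, and so at most $8|E|/q$ in total.
\end{proof}

\subsection{Finding a Cut}

We use the weak regularity lemma of Frieze and Kannan \cite{FK99} in its deterministic form \cite{DKMRS12}. Given $\xi>0$ and a graph on a vertex set $B$, in time $f(\xi)|B|^{O(1)}$ it finds a partition of $B$ into $2^{\mathrm{poly}(1/\xi)}$ parts $P_i$, and numbers $c_{ij}$, such that the number of edges between any disjoint $S,T\subseteq B$ is within $\xi|B|^2$ of $\sum_{i,j}c_{ij}|S\cap P_i||T\cap P_j|$.

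\begin{lemma}\label{lem:lists}
In time $f(q)n^{O(1)}$ one can compute lists $\mathcal L_X\subseteq\{\pm1\}^{B_X}$, of size bounded in terms of $q$, such that some choice of one assignment from each list cuts at least $\mc(H)-6|E|/q$ edges of $H$.
\end{lemma}
\begin{proof}
Apply the regularity lemma to $H[B_X]$ with $\xi=q^{-2q}$. Refine its parts into \emph{cells} according to the set of children $Y$ for which a vertex is adjacent to $U_Y$. By Property 1, the number of cells is bounded in terms of $q$. By Property 2, vertices in the same cell have the same neighbors in $H$ outside $B_X$. Order each cell. Let $\mathcal L_X$ consist of the assignments that, in each cell $C$, give $+1$ to exactly the first $\lfloor i_C\xi|C|\rfloor$ vertices, for some integer $0\le i_C\le1/\xi$.

Start with a maximum cut of $H$ and modify one block at a time. First permute the signs in each cell so that the $+1$'s come first. This preserves the number of cut edges leaving $B_X$, and loses at most $2\xi|B_X|^2$ edges inside it. Then change at most $\xi|C|$ signs in each cell $C$ to reach a member of $\mathcal L_X$. By Property 3, the loss for this block is at most
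\[
2\xi|B_X|^2+\xi|B_X|h_X\le3\xi q|B_X|h_X\le\frac3q\sum_{v\in B_X}d_v.
\]
Summing over the blocks proves the lemma.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cocomp}]
Discard isolated vertices and take $q=\lceil36/\eps\rceil$. Maximizing the cut of $x\in\{\pm1\}^{V(H)}$ amounts to minimizing $\sum_{uv\in E(H)}x_ux_v$. For a node $X$ and an integer $z$ with $|z|\le n-|U_X|$, let $M(X,z)$ be the minimum of
\[
\sum_{uv\in E(H[U_X])}x_ux_v+z\sum_{v\in U_X}x_v
\]
over assignments to $U_X$ drawn from the lists. Let $B_{X,Y}$ be the set of vertices in $B_X$ that have a neighbor in $U_Y$ in $H$. By Property 2,
\[
M(X,z)=\min_{x\in\mathcal L_X}\Big[\sum_{uv\in E(H[B_X])}x_ux_v+z\sum_{v\in B_X}x_v+\sum_{Y\text{ child of }X}M\Big(Y,\ z+\sum_{w\in B_{X,Y}}x_w\Big)\Big].
\]
There are polynomially many pairs $(X,z)$. Evaluating $M(X,0)$ at the roots finds the best assignment drawn from the lists. Extended arbitrarily to $G$, it cuts at least $\mc(G)-18|E|/q\ge(1-\eps)\mc(G)$ edges.
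\end{proof}

\section{Analysis of the Algorithm for Split Graphs}

Let $G=(K\cup I,E)$ be a split graph and let $k=|K|$. If $k<10^5$, we try all assignments to $K$ and place $I$ greedily. If $\delta(K)=\emptyset$, we halve $K$. Assume from now on that neither case holds.

Encode a cut $S$ by $x\in\{\pm1\}^{K\cup I}$, where $x_v=1$ means $v\in S$ for $v\in K$, and means $v\notin S$ for $v\in I$. Let $m(x)=\E_{u\in K}x_u$, and let $z(x)$ be the fraction of edges $uv\in\delta(K)$ with $x_u\ne x_v$. The \emph{value} of the cut is
\[
\frac{|\delta(S)|}{|\delta(K)|}=1-z(x)+b\,(1-m(x)^2),\qquad\text{where } b=\frac{k^2}{4|\delta(K)|}.
\]
Fix an optimal cut, with parameters $z$ and $m$. By symmetry, we may assume $m\ge0$. There are polynomially many possible pairs $(z,m)$ and we try them all, so we may treat them as known. Write
\[
B=b(1-m^2),\qquad \OPT=1-z+B.
\]
Halving $K$ shows that $b\le2\,\OPT$. Set $\eps=10^{-4}$.

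\begin{algorithm}[H]
\caption{$\textsc{SplitMaxCut}(G,z,m)$}\label{alg:split}
\begin{algorithmic}
\State Let $x^{(1)}$ encode the cut $(K,I)$, and let $x^{(2)}$ be the cut of Lemma~\ref{lem:bisect}.
\State Compute the biases $\mu_v$ and unit vectors $y_v$ of Lemma~\ref{lem:sos}.
\State Draw $\tau$ uniformly from $[-1,1]$ and set $x^{(3)}_v=\mathrm{sign}(\mu_v-\tau)$.
\State Draw a standard Gaussian vector $r$ and set $x^{(4)}_v=\mathrm{sign}(r\cdot y_v)$.
\State Return the best of the four cuts.
\end{algorithmic}
\end{algorithm}

The second cut uses the theorem of Austrin, Benabbas and Georgiou \cite{ABG16} that \textsc{Max Bisection} has a randomized polynomial-time $0.8776$-approximation.

\begin{lemma}\label{lem:bisect}
One can sample in polynomial time a cut of expected value at least $0.8776(1-z)+B-4b/k$.
\end{lemma}
\begin{proof}
Let $L=2|I|$. Remove the edges inside $K$, replace each vertex of $K$ by $L$ copies, and add $Lmk+|I|$ isolated vertices. The resulting graph has an even number of vertices. The isolated vertices suffice to extend the lifted optimal cut to a bisection, which cuts $L(1-z)|\delta(K)|$ edges.

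Run the algorithm of \cite{ABG16}. In its output, the numbers of copies on the two sides differ by at most $Lmk+2|I|=L(mk+1)$. Keep the sides of $I$, and independently give each $u\in K$ the side of a random copy of $u$. Then $\E[1-z(x)]\ge0.8776(1-z)$. Given the bisection, $m(x)$ has variance at most $1/k$ and mean at most $m+1/k$ in absolute value. Hence $\E[m(x)^2]\le m^2+4/k$.
\end{proof}

The next lemma is the conditioning step of \cite{BRS11,RT12}.

\begin{lemma}\label{lem:sos}
In polynomial time one can find numbers $\mu_v\in[-1,1]$ and unit vectors $y_v$ such that
\begin{enumerate}
\item $\E_{u\in K}\mu_u=m$ and $\E_{uv\in\delta(K)}(1-y_u\cdot y_v)/2=z$;
\item $|\mu_u-\mu_v|\le1-y_u\cdot y_v$ for all $u,v$;
\item $\E_{u,u'\in K}(y_u\cdot y_{u'}-\mu_u\mu_{u'})^2\le\eps^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Find a sum-of-squares pseudo-distribution of degree $2\eps^{-4}+6$ on $\{\pm1\}^{K\cup I}$ satisfying the equations $m(x)=m$ and $z(x)=z$. Let $\mu_v=\tilde\E x_v$ and $y_u\cdot y_v=\tilde\E x_ux_v$. Item 1 is immediate, and Item 2 holds because each pair $(x_u,x_v)$ has a true distribution. Both items survive conditioning on a variable, which costs at most two in the degree.

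Conditioning on a nonconstant $x_w$ decreases $\mathrm{Var}(x_u)$ in expectation by $\mathrm{Cov}(x_u,x_w)^2/\mathrm{Var}(x_w)\ge\mathrm{Cov}(x_u,x_w)^2$. So as long as Item 3 fails, some $w\in K$ and some value of $x_w$ decrease $\E_{u\in K}\mathrm{Var}(x_u)\in[0,1]$ by more than $\eps^4$. This can happen fewer than $\eps^{-4}$ times.
\end{proof}

We measure the spread of the biases by $\Delta=\E_{u,u'\in K}|\mu_u-\mu_{u'}|$.

\begin{lemma}\label{lem:threshold}
The expected value of $x^{(3)}$ is at least $1-z+b\Delta$.
\end{lemma}
\begin{proof}
Two vertices $u,v$ receive different signs with probability $|\mu_u-\mu_v|/2$. By Items 1 and 2, $\E z(x^{(3)})\le z$. Also $1-m(x)^2=2\,\prob_{u,u'\in K}[x_u\ne x_{u'}]$ for every $x$, and for $x^{(3)}$ this has expectation $\Delta$.
\end{proof}

When the spread is small, we can control all odd moments $m_j=\E_{u\in K}\mu_u^j$.

\begin{lemma}\label{lem:moments}
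If $\Delta\le(1-m^2)/2$, then $m_j^2\le m^2+\frac{13}{192}(1-m^2)$ for all odd $j\ge3$.
\end{lemma}
\begin{proof}
The case $m=1$ is trivial, so let $m<1$. Let $\mu=\mu_u$ for a random $u\in K$, and write $t_+=\max\{t,0\}$. By Jensen's inequality,
\[
\E(\mu-m)_+=\E(m-\mu)_+\le\Delta/2\le(1-m^2)/4.
\]
In particular, $-m_j\le\E(-\mu)_+\le1/4$. In the other direction, $\mu^j\le(\mu_+)^3$, and this convex function lies below its linear interpolation at the points $-1,m,1$. That is,
\[
\mu^j\le m^3+\frac{m^3}{1+m}(\mu-m)+\frac{1+m-2m^3}{1-m^2}(\mu-m)_+.
\]
Taking expectations, we conclude that $|m_j|\le(1+m+2m^3)/4$. Therefore
\[
16(m_j^2-m^2)\le(1+m+2m^3)^2-16m^2=(1-m)(1+3m-12m^2-8m^3-4m^4-4m^5).
\]
Since $2m-12m^2\le1/12$, the last factor is at most $\frac{13}{12}(1+m)$.
\end{proof}

\begin{lemma}\label{lem:hyperplane}
If $\Delta\le(1-m^2)/2$, then the expected value of $x^{(4)}$ is at least $\OPT-0.1053-B/40-2\eps b$.
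\end{lemma}
\begin{proof}
Vectors at angle $\theta$ receive different signs with probability $\theta/\pi$. On $[0,\pi]$, the function $\theta/\pi-(1-\cos\theta)/2$ is largest at $\theta=\arcsin(2/\pi)$, where it equals $0.10525\ldots$. Hence $\E z(x^{(4)})\le z+0.1053$.

Let $\psi(t)=\frac2\pi\arcsin t=\sum_{j\text{ odd}}a_jt^j$. The coefficients are nonnegative and sum to $1$, and $a_1=2/\pi$. Moreover, $|\psi(t)-\psi(t')|\le\sqrt{2|t-t'|}$ on $[-1,1]$. By Item 3 and Jensen's inequality,
\[
\E[m(x^{(4)})^2]=\E_{u,u'\in K}\psi(y_u\cdot y_{u'})\le\E_{u,u'\in K}\psi(\mu_u\mu_{u'})+2\eps=\sum_{j\text{ odd}}a_jm_j^2+2\eps.
\]
By Lemma~\ref{lem:moments}, the sum is at most $m^2+(1-\frac2\pi)\frac{13}{192}(1-m^2)\le m^2+(1-m^2)/40$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:split}]
We show that one of the cuts in Algorithm~\ref{alg:split} loses at most $0.1\,\OPT$ in expectation. The cut $x^{(1)}$ has value $1$, so we may assume $1<0.9\,\OPT$. If $B\ge0.19\,\OPT$, then by Lemma~\ref{lem:bisect} the cut $x^{(2)}$ loses at most
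\[
0.1224(\OPT-B)+4b/k\le(0.099144+0.00008)\,\OPT.
\]
So assume $B<0.19\,\OPT$. If $\Delta\ge(1-m^2)/2$, then by Lemma~\ref{lem:threshold} the cut $x^{(3)}$ loses at most $B/2<0.095\,\OPT$. Otherwise, by Lemma~\ref{lem:hyperplane}, the cut $x^{(4)}$ loses at most
\[
0.1053+B/40+2\eps b\le(0.09477+0.00475+0.0004)\,\OPT<0.1\,\OPT.
\]
\end{proof}

\section{Hardness of Approximating Maximum Cut on Chordal Graphs}

\subsection{Making a Weighted Gadget Chordal}

A \emph{template} is a finite set $A$ with a nonempty set $T\subseteq A$ of \emph{terminals}. A \emph{link} is a pair of distinct elements of $A$ that are not both terminals.

\begin{lemma}\label{lem:gadget}
Give each link $uv$ of a template a positive integer weight $w_{uv}$, and let $\zeta>0$ be rational. There is $k_0$ such that, for every positive multiple $k$ of $k_0$, there are a chordal graph, a partition $(X_v)_{v\in A}$ of its vertices, and jointly distributed random vertices $\varphi(v)\in X_v$ satisfying the following.
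\begin{enumerate}
\item The classes $X_t$, $t\in T$, have size $k$ and together form a clique. The tuple $(\varphi(t))_{t\in T}$ is uniform on $\prod_{t\in T}X_t$.
\item For each link $uv$, exactly $\zeta k^2w_{uv}$ edges join $X_u$ to $X_v$, and $\varphi(u)\varphi(v)$ is uniform among them.
\item For each $v\notin T$, at most $\zeta k^2$ edges lie inside $X_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|A\setminus T|$. If $A=T$, take a clique. Otherwise fix $v\notin T$, and put $P=\prod_{t\in T}w_{vt}$ and $n_1=\prod_{t\in T}(P/w_{vt})$. Choose a positive integer $M$ for which $s=\zeta P^2M/n_1$ is an integer, and put
\[
n_2=n_1s\prod_{t\in T}(w_{vt}M),\qquad\zeta'=\zeta P^2M^2/n_2.
\]
None of these numbers depends on $k$. The induction hypothesis for the terminal set $T\cup\{v\}$ and the parameter $\zeta'$ gives a number $k_0'$. Let $k_0=PMk_0'$, and for a multiple $k$ of $k_0$ let $g=k/(PM)$.

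Start with the clique $\bigcup_{t\in T}X_t$, and divide each $X_t$ into \emph{segments} of size $w_{vt}k/P$. For each of the $n_1$ ways to choose one segment per terminal, add $s$ new cliques of size $g$, called \emph{groups}, each completely joined to the chosen segments. Let $X_v$ be the union of the groups, so $|X_v|=n_1sg=\zeta Pk$. Exactly $\zeta k^2w_{vt}$ edges join $X_v$ to $X_t$, and at most $g|X_v|\le\zeta k^2$ edges lie inside $X_v$.

Next, divide each segment of $X_t$ into $w_{vt}M$ \emph{pieces} of size $g$. A \emph{socket} consists of a group and one piece from each of its segments. There are $n_2$ sockets, and each is a clique. Glue onto each socket a fresh copy of the graph given by induction with class size $g$, identifying its terminal classes with the corresponding pieces and the group. For $u\notin T\cup\{v\}$, let $X_u$ be the union of the classes of $u$ in the copies. Every step glues a chordal graph along a clique, so the result is chordal. Since $n_2\zeta'g^2=\zeta k^2$, the remaining edge counts are as required.

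To sample $\varphi$, choose a uniform socket and use the random vertices of its copy. Then the segments are uniform and independent, as are the pieces within the segments and the vertices within the pieces. This proves Item 1. Similarly, $\varphi(v)$ is uniform in $X_v$, and given $\varphi(v)$, the vertex $\varphi(t)$ is a uniform neighbor of it in $X_t$. This proves Item 2 for the links $vt$. The edges of any other link are divided equally among the copies, so for them Item 2 follows by induction.
\end{proof}

Given real link weights $\omega_{uv}\ge0$ and $\chi\colon A\to\{\pm1\}$, let $\val(\chi)$ be the total weight of the links cut by $\chi$.

\begin{lemma}\label{lem:simulate}
For every such weighted template and every $\eps>0$, there are a number $Z$ and a chordal graph $C$, with classes $X_v$ and random vertices $\varphi(v)$ satisfying Item 1 above, such that the following holds. For every $\sigma\colon V(C)\to\{\pm1\}$, the number of edges outside the terminal clique that are cut by $\sigma$ is within $\eps Z$ of $Z\cdot\E_\varphi\val(\sigma\circ\varphi)$.
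\end{lemma}
\begin{proof}
Take $L\ge|A|^2/\eps$. Apply Lemma~\ref{lem:gadget} with $\zeta=1$ and $w_{uv}=\lfloor L\omega_{uv}\rfloor+1$, and set $Z=Lk^2$. A link $uv$ contributes exactly $k^2w_{uv}\prob[\sigma(\varphi(u))\ne\sigma(\varphi(v))]$ cut edges. So each link and each nonterminal class causes an error of at most $k^2$, and there are at most $|A|^2$ of these.
\end{proof}

\subsection{A Test with One Unrestricted Function}

Let $\theta_c=2.331\ldots$ be the critical angle of \cite{GW95}, so that $\agw=\frac{\theta_c/\pi}{(1-\cos\theta_c)/2}$. For the rest of this section, put
\[
\theta=\pi-\theta_c,\qquad\rho=\cos\theta=0.689\ldots,\qquad\Lambda=1-2\theta/\pi=0.484\ldots.
\]
The only numerical facts we need are $\Lambda\ge1/3$ and $\rho\le3\Lambda/2$.

For functions on $\{\pm1\}^R$, write $\langle f,T_\rho g\rangle=\sum_S\rho^{|S|}\hat f(S)\hat g(S)$ and $\Inf_i^{\le D}(f)=\sum_{S\ni i,\,|S|\le D}\hat f(S)^2$. Call $f$ \emph{$(D,\tau)$-regular} if $\Inf_i^{\le D}(f)\le\tau$ for all $i$. The Majority Is Stablest theorem \cite{MOO10} states that for each $\eps>0$ there are $D_0,\tau_0>0$ such that every $(D_0,\tau_0)$-regular $f\colon\{\pm1\}^R\to[-1,1]$ of mean $2p-1$ has $\langle f,T_\rho f\rangle\le1-2N_\theta(p,p)+\eps$. By Lemma~\ref{lem:gauss}, such an $f$ satisfies
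\[
\sum_{S\ne\emptyset}\rho^{|S|}\hat f(S)^2\le\Lambda\big(1-(\E f)^2\big)+\eps.
\]
Since $|\hat f(S)\hat g(S)|\le(\hat f(S)^2+\hat g(S)^2)/2$, any two such functions satisfy
\begin{equation}\label{eq:pair}
-\langle f,T_{-\rho}g\rangle\le-\E f\,\E g+\Lambda\Big(1-\frac{(\E f)^2+(\E g)^2}2\Big)+\eps.
\end{equation}

\begin{lemma}\label{lem:test}
For every $\eps>0$ there are $D,\tau>0$ such that, for all $R$ and all $h,F\colon\{\pm1\}^R\to[-1,1]$ with $F$ being $(D,\tau)$-regular,
\[
-\langle h,T_{-\rho}h\rangle-\langle h,T_{-\rho}F\rangle\le2\Lambda+O(\eps).
\]
\end{lemma}
\begin{proof}
For $J\subseteq[R]$ and $a\in\{\pm1\}^J$, let $h_a$ be the corresponding restriction of $h$. We first find a set $J$, of size at most some $L=L(\eps)$, such that $h_a$ is $(D_0,\tau_0)$-regular for all but an $\eps$ fraction of the $a$. This is a standard regularity argument (see \cite{Jon16}). Let $\Psi(J)=\sum_S2^{-|S\setminus J|}\hat h(S)^2\in[0,1]$. For $J'\supseteq J$,
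\[
\Psi(J')-\Psi(J)=\E_a\sum_{S\subseteq[R]\setminus J}\big(2^{-|S\setminus J'|}-2^{-|S|}\big)\widehat{h_a}(S)^2.
\]
Start from $J=\emptyset$. While more than an $\eps$ fraction of the restrictions are irregular, add to $J$ one violating coordinate for each of them. Each round adds at most $2^{|J|}$ coordinates and raises $\Psi$ by at least $\eps\tau_02^{-D_0}$. So the process ends with a set of bounded size.

Choose $D\ge D_0$ and $\tau\le\tau_0$ with $L\tau+\rho^{2D}\le\eps^2$. Let $\bar F$ be $F$ averaged over the coordinates in $J$. Then $\bar F$ is $(D_0,\tau_0)$-regular and $\|T_{-\rho}(F-\bar F)\|_2^2\le L\tau+\rho^{2D}\le\eps^2$.

Put $\mu(a)=\E h_a$. Let $m$ and $v$ be the mean and variance of $\mu$, and let $M=\E F$. If $a,a'$ are $(-\rho)$-correlated, the Fourier expansion of $\mu$ gives $\E[\mu(a)\mu(a')]\ge m^2-\rho v$. Apply \eqref{eq:pair} to the pairs $(h_a,h_{a'})$ and $(h_a,\bar F)$, and average. Irregular restrictions contribute an error of $O(\eps)$, so
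\begin{align*}
-\langle h,T_{-\rho}h\rangle&\le-m^2+\rho v+\Lambda(1-m^2-v)+O(\eps),\\
-\langle h,T_{-\rho}F\rangle&\le-mM+\Lambda\big(1-\tfrac12(m^2+v+M^2)\big)+O(\eps).
\end{align*}
The right-hand sides add up to
\[
2\Lambda-\big(\tfrac32\Lambda-\rho\big)v-\Big[\big(1+\tfrac32\Lambda\big)m^2+mM+\tfrac12\Lambda M^2\Big]+O(\eps).
\]
We have $\frac32\Lambda\ge\rho$. The form in brackets is nonnegative, as its discriminant is $(1-3\Lambda)(1+\Lambda)\le0$.
\end{proof}

\subsection{The Reduction}

A unique game is a bipartite graph with sides $U$ and $W$, regular on $U$, with a permutation $\pi_e$ of $[R]$ on each edge. A labeling $\lambda\colon U\cup W\to[R]$ satisfies $e=uw$ if $\pi_e(\lambda(w))=\lambda(u)$. The Unique Games Conjecture, in the form used in \cite{KKMO07}, says that for every $\eta>0$ there is an $R$ for which the following cases are NP-hard to distinguish.

\smallskip
\textbf{Yes:} Some labeling satisfies at least a $1-\eta$ fraction of the edges.

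\textbf{No:} Every labeling satisfies at most an $\eta$ fraction of the edges.

\begin{proof}[of Theorem~\ref{thm:chordal}]
Fix $\eps>0$ and take $D\ge1$ and $\tau\le1$ from Lemma~\ref{lem:test}. Put $d=\lceil4/\tau\rceil$, $\ell=2D/\tau$ and $\eta=\eps/(d\ell)^2$, and let $R$ be given by the conjecture.

Our template has nonterminals $\{\pm1\}^R$ and terminals $[d]\times\{\pm1\}^R$. Draw $(-\rho)$-correlated $x,y\in\{\pm1\}^R$ and a uniform $j\in[d]$, and output $\{x,y\}$ or $\{x,(j,y)\}$ with equal probability. The weight of a link is the probability that it is output. An assignment consists of a function $h$ on the nonterminals and functions $f_1,\dots,f_d$ on the terminals. Its value is
\begin{equation}\label{eq:value}
\tfrac12-\tfrac14\langle h,T_{-\rho}h\rangle-\tfrac14\langle h,T_{-\rho}F\rangle,\qquad\text{where } F=\tfrac1d\textstyle\sum_jf_j.
\end{equation}
Let $C$, $Z$ and the class size $k$ be given by Lemma~\ref{lem:simulate}. They depend only on $\eps$.

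Given a unique game, create one clique with a class $X_{w,j,x}$ of $k$ vertices for each $w\in W$, $j\in[d]$ and $x\in\{\pm1\}^R$. A \emph{star} is a vertex $u\in U$ with a sequence of $d$ edges $e_j=uw_j$, repetitions allowed. For each star, glue $s$ copies of $C$ onto the clique, identifying the terminal class of $(j,y)$ with $X_{w_j,j,y\circ\pi_{e_j}}$. Here $(y\circ\pi)_i=y_{\pi(i)}$. Distinct terminals go to distinct classes, so the resulting graph $G$ is simple and chordal. Let $Z'$ be $Z$ times the total number of copies. Choose $s$ polynomially large so that the clique has at most $\eps Z'$ edges.

In the Yes case, give all of $X_{w,j,x}$ the sign $x_{\lambda(w)}$. In a copy whose star is centered at $u$, give the class of the nonterminal $x$ the sign $x_{\lambda(u)}$. At least a $1-d\eta$ fraction of the stars have all their edges satisfied. For these, $h$ and all the $f_j$ are the same coordinate function, and \eqref{eq:value} equals $(1+\rho)/2$. Hence $\mc(G)\ge((1+\rho)/2-O(\eps))Z'$.

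In the No case, fix any cut of $G$. Pick an independent uniform vertex from each $X_{w,j,x}$, and let $f_{w,j}(x)$ be its sign. Each star then has functions $f_j(y)=f_{w_j,j}(y\circ\pi_{e_j})$ with average $F$. By Lemma~\ref{lem:simulate}, a copy of $C$ at this star contributes at most $Z(\E[\max_h\val(h,f_1,\dots,f_d)]+\eps)$ cut edges outside the clique.

We claim that, for every choice of the functions $f_{w,j}$, at most an $\eps$ fraction of the stars have an $F$ that is not $(D,\tau)$-regular. Let $L_{w,j}=\{i:\Inf_i^{\le D}(f_{w,j})\ge\tau/2\}$, a set of size at most $\ell$. If $\Inf_i^{\le D}(F)>\tau$, then by convexity $\Inf_i^{\le D}(f_j)\ge\tau/2$ for at least $\tau d/2\ge2$ indices $j$. So $\pi_{e_j}(L_{w_j,j})$ and $\pi_{e_{j'}}(L_{w_{j'},j'})$ intersect for some $j\ne j'$.

Fix $j\ne j'$, and suppose that these sets intersect for a $\beta$ fraction of the stars. Label each $w$ by a random element of $L_{w,j}$. Label each $u$ by a random element of $\pi_{e'}(L_{w',j'})$ for a random edge $e'=uw'$. Use arbitrary labels when a list is empty. This satisfies at least a $\beta/\ell^2$ fraction of the edges in expectation, so $\beta\le\ell^2\eta$. A union bound over $j,j'$ proves the claim.

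By Lemma~\ref{lem:test}, every other star has value at most $(1+\Lambda)/2+O(\eps)=\theta_c/\pi+O(\eps)$, whatever $h$ is. Hence $\mc(G)\le(\theta_c/\pi+O(\eps))Z'$. The ratio between the two cases tends to $\agw$ as $\eps\to0$.
\end{proof}

\section{Hardness of Approximating Maximum Cut on Split Graphs}

For a regular graph $G=(V,E)$, let $\mathsf A$ be its random walk operator. Measures, norms and inner products on $V$ refer to the uniform distribution. The Small Set Expansion Hypothesis \cite{RS10} says that for every $\eta>0$ there is a $\gamma>0$ for which the following cases are NP-hard to distinguish.

\smallskip
\textbf{Yes:} Some $S\subseteq V$ of measure $\gamma$ has $\langle1_S,\mathsf A1_S\rangle\ge(1-\eta)\gamma$.

\textbf{No:} Every $S\subseteq V$ of measure $\gamma$ has $\langle1_S,\mathsf A1_S\rangle\le\eta\gamma$.
\smallskip

\noindent We may assume that $\gamma|V|$ is a large integer.

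\begin{lemma}\label{lem:third}
In the No case, $\gamma\le2\eta$. Moreover, if $C\ge1$ and $h\colon V\to[-1,1]$ has $\|h\|_2^2\le C\gamma$, then $\E|\mathsf Ah|^3\le10C^2\eta^{1/6}\gamma$.
\end{lemma}
\begin{proof}
For $L\ge1$, every set $U$ of measure at most $L\gamma$ has $\langle1_U,\mathsf A1_U\rangle\le2L^2\eta\gamma$. Indeed, either $U$ lies in a set of measure $\gamma$, or a random subset of $U$ of measure $\gamma$ retains each edge inside $U$ with probability at least $1/(2L^2)$. Taking $U=V$ gives $\gamma\le2\eta$.

Let $\tau=\eta^{1/6}$, $U=\{|\mathsf Ah|\ge2\tau\}$ and $W=\{|h|\ge\tau\}$. By Markov's inequality, $U\cup W$ has measure at most $2C\gamma/\tau^2$. Since $|\mathsf Ah|\le\tau+\mathsf A1_W$, we have
$\tau\,\E1_U\le\langle1_U,\mathsf A1_W\rangle\le8C^2\eta\gamma/\tau^4$.
Therefore $\E|\mathsf Ah|^3\le2\tau\|h\|_2^2+\E1_U\le2C\tau\gamma+8C^2\tau\gamma$.
\end{proof}

Fix a small $\eps>0$, and then take $\eta$ sufficiently small in terms of $\eps$. By Lemma~\ref{lem:third}, we may assume $\gamma\le2\eta$. Put
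\[
\theta=\pi/6,\qquad\rho=\cos\theta,\qquad R=\lceil\ln(5/3)/\gamma\rceil,\qquad r=\lfloor(1-\eps)R\rfloor,
\]
so that $1/2\le R\gamma\le1$. Define a random pair $(y,y')\in V^R\times V^R$ as follows. Independently for each $i\le r$, draw $a_i\in V$ uniformly. Let $a_i'=a_i$ with probability $\rho$, and otherwise draw $a_i'$ afresh. To form $y$, take a random neighbor of each $a_i$, append $R-r$ uniform vertices, and permute all $R$ entries at random. Form $y'$ from $a'$ in the same way, independently. Both $y$ and $y'$ are uniform on $V^R$.

For $f\colon V^R\to\{0,1\}$ with mean $p$, define
\[
\val(f)=\tfrac23p(1-p)+\max_{g\colon V^R\to\{0,1\}}\prob[f(y)=g(y')].
\]

\begin{lemma}\label{lem:yes}
In the Yes case, some $f$ has $\val(f)\ge1.0806-O(\eps)$.
\end{lemma}
\begin{proof}
Let $f=g$ indicate that no entry lies in $S$. Then $p=(1-\gamma)^R=3/5\pm O(\gamma)$. For $i\le r$, the neighbors chosen for $a_i$ and $a_i'$ both lie in $S$ with probability at least $\rho\gamma(1-2\eta)$. Hence
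\[
\prob[f(y)=f(y')=1]\ge\big(1-2\gamma+\rho\gamma(1-2\eta)\big)^r(1-\gamma)^{2(R-r)}\ge(3/5)^{2-\rho}-O(\eps).
\]
So $\val(f)\ge0.16+1-\frac65\big(1-(3/5)^{1-\rho}\big)-O(\eps)$, and $(3/5)^{1-\rho}=0.93385\ldots$.
\end{proof}

\begin{lemma}\label{lem:no}
In the No case, every $f$ has $\val(f)\le1+O(\eps)$.
\end{lemma}
\begin{proof}
We show that all $f,g\colon V^R\to[0,1]$ satisfy
\begin{equation}\label{eq:borell}
\E[f(y)g(y')]\le\Gamma_\theta(\E f,\E g)+O(\eps).
\end{equation}
For Boolean $f$ and $g$, Lemma~\ref{lem:gauss} then gives $\prob[f(y)\ne g(y')]\ge\frac23p(1-p)-O(\eps)$, as required.

Because of the random permutations, we may replace $f$ and $g$ by their symmetrizations. At a cost of $O(\eps)$, we may also assume that their values lie in $[\eps,1-\eps]$. Consider the martingales $F_i=\E[f(y)\mid a_1,\dots,a_i]$ and $F_i'=\E[g(y')\mid a_1',\dots,a_i']$ for $0\le i\le r$.

Fix $i\ge1$ and condition on the pairs $(a_j,a_j')$ with $j<i$. Averaging $f$ over the random neighbors of $a_1,\dots,a_{i-1}$ leaves a symmetric function of $R-i+1\ge\eps R$ variables, with variance at most $1$. Let $h\colon V\to[-1,1]$ be its centered conditional expectation given one variable. By symmetry, $h$ is the same for every variable. These projections are orthogonal, so $\|h\|_2^2\le1/(\eps R)\le2\gamma/\eps$. The increment $\xi=F_i-F_{i-1}$ equals $(\mathsf Ah)(a_i)$, so Lemma~\ref{lem:third} gives
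\[
\E|\xi|^3\le40\eps^{-2}\eta^{1/6}\gamma.
\]
The same holds for $\xi'=F_i'-F_{i-1}'$. Both increments have mean zero, and $\E[\xi\xi']\le\rho\|\xi\|_2\|\xi'\|_2$.

We now follow \cite{DMN16}. Write $\Gamma=\Gamma_\theta$. Differentiating the formula for $\partial_p\Gamma$ shows that
\[
\Gamma_{pq}>0,\qquad\Gamma_{pp}=-\rho\,\frac{\phi(t)}{\phi(s)}\,\Gamma_{pq},\qquad\Gamma_{qq}=-\rho\,\frac{\phi(s)}{\phi(t)}\,\Gamma_{pq}.
\]
By the AM-GM inequality, $\Gamma_{pp}\E\xi^2+2\Gamma_{pq}\E\xi\xi'+\Gamma_{qq}\E\xi'^2\le0$. The third derivatives of $\Gamma$ are bounded on $[\eps,1-\eps]^2$, so Taylor's theorem yields
\[
\E\,\Gamma(F_i,F_i')\le\E\,\Gamma(F_{i-1},F_{i-1}')+C_\eps\eta^{1/6}\gamma
\]
for a constant $C_\eps$. Summing over $i\le r\le1/\gamma$, we get
\[
\E[f(y)g(y')]=\E[F_rF_r']\le\E\,\Gamma(F_r,F_r')\le\Gamma(\E f,\E g)+C_\eps\eta^{1/6}.
\]
For small enough $\eta$, this proves \eqref{eq:borell}.
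\end{proof}

\begin{proof}[of Theorem~\ref{thm:splithard}]
Let $d=\lceil\eps^{-2}\rceil$. Build a split graph $G'$ with clique $K=V^R$ and an independent set $I$ of size $\lceil3|K|^2/(2d)\rceil$. Each $v\in I$ independently draws $y'$, then draws $d$ independent samples of $y$ conditioned on $y'$, and is joined to these samples. Since $r<R$, two of the samples coincide with probability at most $d^2/|V|$. The graph has polynomial size because $R$ is a constant. Put $Z=d|I|$.

Fix a division $f\colon K\to\{0,1\}$ of the clique, with mean $p$. It cuts $|K|^2p(1-p)=(\frac23p(1-p)-o(1))Z$ clique edges. The best extension puts each $v\in I$ opposite the majority of its neighbors. Given $y'$, let $\beta=\prob[f(y)=1\mid y']$. The expected number of edges cut at $v$ is then within $d(d^{-1/2}+d^2/|V|)=O(\eps d)$ of $d\max\{\beta,1-\beta\}$. So the best extension of $f$ has expected size $(\val(f)\pm O(\eps))Z$.

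By Hoeffding's inequality, this size deviates from its mean by more than $\eps Z$ with probability at most $2e^{-2\eps^2|I|}$. As $|I|=\Omega(|K|^2)$, a union bound over the $2^{|K|}$ choices of $f$ shows that $\mc(G')=(\max_f\val(f)\pm O(\eps))Z$ with high probability. Lemmas~\ref{lem:yes} and~\ref{lem:no} now give the theorem for small $\eps$, since $1/1.0806<0.926$.
\end{proof}

\end{document}
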